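\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathsf H}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\Rm}{\mathcal R_m}
\newcommand{\eps}{\varepsilon}
\title{The Arithmetic Kakeya Inequality\\for Matrix Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every abelian group $G$ and all finitely supported $X,Y\in G^m$, we prove
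\[
\HH(Y)\le\frac{4^m}{4^m-\binom{2m}{m}}\,\max_{r\in\Rm}\HH(X+rY),
\]
where $\Rm$ is an explicit set of $m\times m$ matrices with entries $0$ and $1$. The constant is $1+O(m^{-1/2})$. Thus the inequality conjectured by Katz and Tao, with exponent $1+\eps$ and finitely many slopes depending only on $\eps$, holds once the slopes may be square matrices. For rational scalar slopes the best published exponent is $1.675\ldots$. The proof compares entropies along a two-dimensional random walk, and a construction in multiquadratic fields shows that the underlying Toeplitz estimate is exactly sharp. The scalar conjecture remains open. We show that it is equivalent to improving the error term to $o(1/m)$ with rational matrices as slopes. For scalar slopes we obtain exponent $1+\eps$ when $Y$ lies in a box of side $N$, in any dimension, using boundedly many integers of size $O(N^{2+\eta})$.
\end{abstract}

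\section{Introduction and main results}
The arithmetic Kakeya conjecture of Katz and Tao predicts that one projection of a finite set of pairs cannot be much larger than the largest of a few other, suitably chosen, projections. Each choice of projections has a sum--difference exponent, and the conjecture says that these exponents come arbitrarily close to $1$. In this paper the slopes of the projections are square matrices. We prove that the exponents then do tend to $1$, uniformly over all abelian groups.

For an abelian group $G$ and an $m\times m$ matrix $r$ acting on $G^m$, put
\[
\pi_r(x,y)=x+ry,\qquad \pi_\infty(x,y)=y\qquad(x,y\in G^m).
\]
All random variables have finite support, and $\HH$ is Shannon entropy. Given a finite nonempty set $R\subset M_m(\Q)$, let $\alpha(R)\in[1,\infty]$ be the least constant such that
\begin{equation}\label{eq:def}
\HH(Y)\le\alpha(R)\max_{r\in R}\HH(X+rY)
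\end{equation}
for all $\Q^m$-valued $X,Y$, and let $\alpha_m=\inf_R\alpha(R)$. The arithmetic Kakeya conjecture is the statement $\alpha_1=1$; see~\cite{GR} for its equivalent forms. A linear change of variables identifies $\alpha(\{0,1,2\})$ with the constant $C_{3b}$ that bounds $\HH(X-Y)$ in terms of $\HH(X)$, $\HH(Y)$ and $\HH(X+Y)$. The known upper bounds and the new ones are
\begin{center}
\begin{tabular}{@{}llll@{}}\toprule
Slopes & Work & Year & Exponent\\\midrule
Scalars $0,1,2$ & Katz--Tao~\cite{KT1} & 1999 & $11/6$\\
Scalars $0,1,2$ & Farnamfar~\cite{Far} & 2026 & $1.8263\ldots$\\
Rational scalars & Katz--Tao~\cite{KT2} & 2002 & $1.6751\ldots$\\\midrule
Rational $2\times2$ matrices & This paper & 2026 & $1.442$\\
$m\times m$ matrices of zeros and ones & This paper & 2026 & $1+O(m^{-1/2})$\\\bottomrule
\end{tabular}
\end{center}

For vector spaces over $\mathbb F_p$, Green and Ruzsa~\cite{GR} obtained the exponent $1+O(1/\log p)$ by the polynomial method. Nothing comparable is known for scalar slopes in characteristic zero, and Katz~\cite{Katz} showed that a natural class of elementary arguments cannot go below $3/2$. Wisewell~\cite{Wis} studied matrix slopes in connection with Kakeya sets of curves. She found obstructions for some families and results analogous to the scalar ones for others.

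The closest earlier work is that of Pohoata and Zakharov~\cite{PZ}. Building on an iteration of Oberlin, they bound $\HH(Y_1,\dots,Y_d)$ by the entropies of single forms $X+r_1Y_1+\dots+r_dY_d$. Their slopes are matrices with one row, so their exponent is necessarily at least $d$. For square matrices, $Y$ and $X+rY$ lie in the same group, as they do in the conjecture. Our exchange step extends their one-row iteration to many rows.

\paragraph{How the proof works.}
We follow the joint entropy of the first $a$ coordinates of $X+rY$ and the first $b$ coordinates of $Y$. When $r$ is a random Toeplitz matrix, one application of submodularity bounds this quantity below by the average of two others. In one of them a coordinate of $X+rY$ has been discarded, and in the other a coordinate of $Y$ has been gained. Iterating gives a fair race between discarding and gaining. The race ends with all but $O(\sqrt m)$ coordinates of $Y$ recovered, on average.

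Throughout, write
\[
\gamma_m=4^{-m}\binom{2m}{m}\le\frac1{\sqrt{\pi m}},\qquad C_m=\frac1{1-\gamma_m}.
\]
For $c=(c_j)_{|j|<m}$, let $T(c)$ be the Toeplitz matrix with $(i,k)$ entry $c_{i-k}$. Let $P$ be the cyclic shift of the $m$ coordinates, and define
\[
\Rm=\{T(c)P^l:\ c\in\{0,1\}^{2m-1},\ 0\le l<m\}.
\]

\begin{theorem}[Arithmetic Kakeya for matrix slopes]\label{thm:main}
Let $X,Y$ take values in $G^m$, where $G$ is any abelian group. Then
\begin{equation}\label{eq:main}
(1-\gamma_m)\HH(Y)\le\frac1{m\,2^{2m-1}}\sum_{c\in\{0,1\}^{2m-1}}\ \sum_{l=0}^{m-1}\HH\bigl(X+T(c)P^lY\bigr).
\end{equation}
In particular $\alpha_m\le\alpha(\Rm)\le C_m$, and $\alpha_m\to1$ as $m\to\infty$.
\end{theorem}

The first values of $C_m$ are $2$, $8/5$, $16/11$ and $128/93$. With $k=m2^{2m-1}$ slopes the exponent is $1+O((\log k)^{-1/2})$. By contrast, the scalar slopes $0,1,\dots,k-1$ have exponent at least $1+c/\log\log k$ for an absolute $c>0$~\cite{GR}.

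The proof needs only that each diagonal of the matrix has two available values. At this level of generality the binomial coefficient is the exact answer.

\begin{theorem}[An exact Kakeya exponent]\label{thm:sharp}
Let $\lambda_j$, $|j|<m$, be nonzero real numbers, and let $\mathcal T=\{T(c):c_j=\pm\lambda_j\}$. Suppose that $D\subset\R$ is finite and nonempty, and that $A\subset\R^m$ contains a translate of $\{ry:r\in\mathcal T\}$ for every $y\in D^m$. Then
\[
|A|\ge|D|^{(1-\gamma_m)m}.
\]
If the $\lambda_j$ are the square roots of distinct primes, there are such pairs $(D,A)$ with $|D|$ arbitrarily large and $|A|=O_\lambda\bigl(|D|^{(1-\gamma_m)m}\bigr)$.
\end{theorem}

The matrix and scalar problems control each other in both directions.

\begin{theorem}[Comparison with the scalar conjecture]\label{thm:compare}
For every $m\ge1$,
\begin{equation}\label{eq:compare}
\frac1m\Bigl(1-\frac1{\alpha_1}\Bigr)\le1-\frac1{\alpha_m}\le\gamma_m\sqrt{\alpha_1-1}.
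\end{equation}
Moreover $\alpha_2<1.442$. The following statements are equivalent:
\begin{enumerate}
\item the arithmetic Kakeya conjecture holds;
\item $\alpha_m=1$ for every $m$;
\item $\liminf_{m\to\infty}m(\alpha_m-1)=0$.
\end{enumerate}
\end{theorem}

The same walk can be run on digits instead of coordinates. This gives the conjectured inequality with boundedly many scalar slopes, provided that they may depend on the range of $Y$.

\begin{theorem}[Scalar slopes of polynomial size]\label{thm:scalar}
For all $\eps,\eta>0$ there is $k$ with the following property. For every integer $N\ge2$ there is a set $R$ of $k$ integers in $[0,kN^{2+\eta}]$ such that
\[
\HH(Y)\le(1+\eps)\max_{r\in R}\HH(X+rY)
\]
for every $n$ and all $X\in\Z^n$, $Y\in\{0,\dots,N-1\}^n$.
\end{theorem}

We do not prove the scalar conjecture, and we do not lower the known bounds for $\alpha_1$ or $C_{3b}$. Theorem~\ref{thm:main} reaches exponents near $1$ by enlarging the ring of slopes, and Theorem~\ref{thm:scalar} does so by letting the slopes grow.

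Section~\ref{sec:entropy} collects the scalar inequalities that we use. Section~\ref{sec:toeplitz} proves Theorem~\ref{thm:main}, and Sections~\ref{sec:sharp}--\ref{sec:digits} prove the other three theorems. Section~\ref{sec:consequences} states the consequences for sets.

\section{Entropy and scalar inequalities}\label{sec:entropy}
Besides the chain rule, we need two standard facts. If $W$ is a function of $U$ and also a function of $U'$, then submodularity gives
\begin{equation}\label{eq:sub}
\HH(U)+\HH(U')\ge\HH(U,U')+\HH(W).
\end{equation}
For a vector $Y$, write $Y_{\le b}=(Y_1,\dots,Y_b)$. Each of $m$ indices lies in exactly $b$ cyclic intervals of length $b$, so Shearer's inequality~\cite{CGFS} gives
\begin{equation}\label{eq:shearer}
\frac1m\sum_{l=0}^{m-1}\HH\bigl((P^lY)_{\le b}\bigr)\ge\frac bm\HH(Y)\qquad(0\le b\le m).
\end{equation}
When a slope is random, entropies are computed for each fixed value of the slope, and $\E$ then averages over that value.

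\begin{definition}
Let $0\le\tau\le1/2$. A finitely supported probability measure $\mu$ on the endomorphisms of $G$ is \emph{$\tau$-admissible} if, for all $G$-valued $U,V$,
\begin{equation}\label{eq:adm}
\E_{c\sim\mu}\HH(U+cV)\ge(1-\tau)\HH(V)+\tau\HH(U\mid V).
\end{equation}
\end{definition}
Inequality~\eqref{eq:adm} is linear in the entropies. It therefore remains true when every term is conditioned on a further variable $W$: apply it given $W=w$ and average over $w$.

\begin{lemma}[Two slopes]\label{lem:two}
If $c-c'$ is injective on $G$, the uniform measure on $\{c,c'\}$ is $\frac12$-admissible.
\end{lemma}
\begin{proof}
The pair $(U+cV,U+c'V)$ determines $V$, and hence $U$. So
\[
\HH(U+cV)+\HH(U+c'V)\ge\HH(U,V)=\HH(V)+\HH(U\mid V).\qedhere
\]
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:compare} and Corollary~\ref{cor:three}. It rests on the following result of Pohoata and Zakharov~\cite[Theorem~1]{PZ}. If $S\subset\Q$ is finite and $|S|\ge2$, then all integer-valued $U,V$ satisfy
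\begin{equation}\label{eq:PZ}
\HH(V)+(\alpha(S)-1)\HH(U\mid V)\le\alpha(S)\max_{c\in S}\HH(U+cV).
\end{equation}
Clearing denominators extends this to rational-valued variables. Note that $1\le\alpha(S)\le2$ by Lemma~\ref{lem:two}.

\begin{lemma}[Weights for an arbitrary set of slopes]\label{lem:weights}
Let $S\subset\Q$ be finite with $|S|\ge2$, and put $\tau=1-1/\alpha(S)$. Some probability measure on $S$ is $\tau$-admissible for $G=\Q$.
\end{lemma}
\begin{proof}
Let $\mathcal C\subset\R^S$ consist of the vectors
\[
\bigl(\HH(U+cV)-(1-\tau)\HH(V)-\tau\HH(U\mid V)\bigr)_{c\in S}
\]
as $(U,V)$ ranges over rational-valued pairs. If $(U,V)$ and $(U',V')$ are independent and $L$ is a sufficiently large integer, then every entropy above adds on passing to $(U+LU',V+LV')$. Thus $\mathcal C$ is closed under addition.

By~\eqref{eq:PZ}, the set $\mathcal C$ misses the open negative orthant. So does its convex hull, because a convex combination lying in that orthant could be perturbed to have rational coefficients and then scaled to a sum of elements of $\mathcal C$. A separating hyperplane gives a probability vector $\mu$ with $\langle\mu,v\rangle\ge0$ for every $v\in\mathcal C$. This is~\eqref{eq:adm}.
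\end{proof}

\section{Toeplitz configurations}\label{sec:toeplitz}
Fix $X,Y\in G^m$ and $0\le\tau\le1/2$. Choose the diagonals $c_j$, $|j|<m$, independently, each according to a $\tau$-admissible measure. Put $Z=X+T(c)Y$, and for $0\le a,b\le m$ define
\[
\Phi(a,b)=\E\,\HH(Z_{\le a},Y_{\le b}).
\]
We want a lower bound for $\Phi(m,0)=\E\,\HH(Z)$.

\subsection{The exchange step}
Once $Y_{\le b}$ is known, only rows $1,\dots,a$ and columns $b+1,\dots,m$ of the matrix affect the information in $Z_{\le a}$. One diagonal meets this block in a single corner, as in Figure~\ref{fig:corner}. Varying that diagonal is a scalar problem.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.62cm,y=.62cm,every node/.style={font=\small}]
\fill[black!12] (2,0) rectangle (6,-5);
\draw[black!50] (0,0) grid[xstep=1,ystep=1] (6,-6);
\draw[thick] (2,0) rectangle (6,-5);
\foreach \i/\k in {3/1,4/2,5/3,6/4}{\node at (\k-.5,-\i+.5) {$c_j$};}
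\node[left] at (0,-4.5) {row $a$};
\node[above] at (2.5,0) {column $b+1$};
\end{tikzpicture}
\caption{The diagonal $j=a-b-1$ meets the shaded block only at $(a,b+1)$.}
\label{fig:corner}
\end{figure}

\begin{lemma}[Exchange]\label{lem:exchange}
For $1\le a\le m$ and $0\le b<m$,
\begin{equation}\label{eq:exchange}
\Phi(a,b)\ge\tau\,\Phi(a-1,b)+\tau\,\Phi(a,b+1)+(1-2\tau)\,\Phi(a-1,b+1).
\end{equation}
\end{lemma}
\begin{proof}
Put $j=a-b-1$, so that $|j|<m$. Fix every diagonal other than $c_j$, and let $Z^\circ$ be the vector obtained from $Z$ by setting $c_j=0$. With the convention that $Y_k=0$ for $k\notin\{1,\dots,m\}$, we have
\[
Z_i=Z_i^\circ+c_jY_{i-j}.
\]
Here $i-j\le b$ when $i<a$, and $i-j=b+1$ when $i=a$. Define
\[
W=(Z^\circ_{\le a-1},Y_{\le b}),\qquad U=Z_a^\circ,\qquad V=Y_{b+1}.
\]
These variables do not depend on $c_j$. For each value of $c_j$, the tuples $W$ and $(Z_{\le a-1},Y_{\le b})$ determine each other, and $Z_a=U+c_jV$. The chain rule gives
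\begin{align*}
\HH(Z_{\le a},Y_{\le b})&=\HH(W)+\HH(U+c_jV\mid W),\\
\HH(Z_{\le a-1},Y_{\le b})&=\HH(W),\\
\HH(Z_{\le a},Y_{\le b+1})&=\HH(W)+\HH(V\mid W)+\HH(U\mid V,W),\\
\HH(Z_{\le a-1},Y_{\le b+1})&=\HH(W)+\HH(V\mid W).
\end{align*}
By the conditional form of~\eqref{eq:adm}, the average of the first line over $c_j$ is at least
\[
\HH(W)+(1-\tau)\HH(V\mid W)+\tau\HH(U\mid V,W).
\]
This is the combination of the other three lines with weights $\tau$, $\tau$ and $1-2\tau$. Averaging over the remaining diagonals proves~\eqref{eq:exchange}.
\end{proof}

\subsection{The stopped walk}
Start a walk at $(a,b)=(m,0)$. From $(a,b)$ it moves to
\[
(a-1,b),\qquad(a,b+1),\qquad(a-1,b+1)
\]
with probabilities $\tau$, $\tau$ and $1-2\tau$, respectively. It stops as soon as $a=0$ or $b=m$, which takes fewer than $2m$ steps. Let $J$ be the final value of $b$, and put
\[
L_m(\tau)=\E(m-J).
\]
For $\tau=1/2$ this is a form of Banach's matchbox problem.

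\begin{lemma}[Expected loss]\label{lem:loss}
We have
\[
L_m(\tfrac12)=m\gamma_m,\qquad L_2(\tau)=2\tau(1-\tau+\tau^2),\qquad L_m(\tau)\le m\gamma_m\sqrt{\frac{\tau}{1-\tau}}.
\]
\end{lemma}
\begin{proof}
If $\tau=0$ then $J=m$, so assume $\tau>0$ and put $q=1-2\tau$. The quantity $M=m-b-a$ starts at $0$. At each step it increases by one with probability $\tau$, decreases by one with probability $\tau$, and is otherwise unchanged. The expected increment of $M^+=\max(M,0)$ is therefore $\tau$ when $M=0$, and is zero otherwise. When the walk stops, $M^+=m-J$. Hence
\[
L_m(\tau)=\tau\sum_{k=0}^{m-1}p_k,
\]
where $p_k$ is the probability of visiting $(m-k,k)$.

For $k<m$ the stopping rule does not affect $p_k$. A path to $(m-k,k)$ has $i$ steps of each of the first two kinds and $h$ steps of the third kind, where $i+h=k$. Thus $p_k$ is the coefficient of $z^k$ in
\begin{align*}
\sum_{i,h\ge0}\binom{2i}{i}\binom{2i+h}{h}\tau^{2i}q^hz^{i+h}
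&=\sum_{i\ge0}\binom{2i}{i}\frac{(\tau^2z)^i}{(1-qz)^{2i+1}}\\
&=\bigl((1-qz)^2-4\tau^2z\bigr)^{-1/2}
=(1-z)^{-1/2}(1-q^2z)^{-1/2}.
\end{align*}
The last equality uses $2q+4\tau^2=1+q^2$. Summing over $k<m$ gives
\[
L_m(\tau)=\tau\,[z^{m-1}]\,(1-z)^{-3/2}(1-q^2z)^{-1/2}.
\]
The coefficient of $z^{m-1}$ in $(1-z)^{-3/2}$ is $2m\gamma_m$. The two stated equalities follow by taking $q=0$ and by taking $m=2$. The coefficients $2m\gamma_m$ increase with $m$, and those of $(1-q^2z)^{-1/2}$ are nonnegative with sum $(1-q^2)^{-1/2}$. Since $1-q^2=4\tau(1-\tau)$, we obtain
\[
L_m(\tau)\le\frac{2\tau m\gamma_m}{\sqrt{4\tau(1-\tau)}}=m\gamma_m\sqrt{\frac{\tau}{1-\tau}}.\qedhere
\]
\end{proof}

\subsection{The Toeplitz inequality}
\begin{proposition}\label{prop:toeplitz}
With the diagonals chosen as above,
\begin{align}
\E\,\HH(X+T(c)Y)&\ge\sum_{b=0}^m\PP(J=b)\,\HH(Y_{\le b}),\label{eq:ordered}\\
\frac1m\sum_{l=0}^{m-1}\E\,\HH(X+T(c)P^lY)&\ge\Bigl(1-\frac{L_m(\tau)}m\Bigr)\HH(Y).\label{eq:cyclic}
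\end{align}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:exchange}, the expected value of $\Phi$ does not increase along the stopped walk. Since $\Phi(a,b)\ge\HH(Y_{\le b})$ at every position, this proves~\eqref{eq:ordered}. Apply~\eqref{eq:ordered} to each pair $(X,P^lY)$, average over $l$, and use~\eqref{eq:shearer}. The resulting lower bound is $(\E J/m)\HH(Y)$, which gives~\eqref{eq:cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:two}, the uniform measure on $\{0,1\}$ is $\frac12$-admissible in every abelian group. Use it on every diagonal in~\eqref{eq:cyclic}, and substitute $L_m(1/2)=m\gamma_m$.
\end{proof}

\section{Sharpness of the Toeplitz inequality}\label{sec:sharp}
For one diagonal, the construction below is the familiar example obtained from conjugation in a quadratic extension. We use a separate quadratic extension for each diagonal. We then count dimensions level by level in the Boolean lattice, as in Sperner's theorem.

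\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For each $y\in D^m$, choose $x(y)$ with $x(y)+ry\in A$ for all $r\in\mathcal T$. Let $Y$ be uniform on $D^m$, and let $X=x(Y)$. The uniform measure on $\{\pm\lambda_j\}$ is $\frac12$-admissible for $G=\R$. Therefore~\eqref{eq:ordered} and Lemma~\ref{lem:loss} give
\[
\log|A|\ge(\E J)\log|D|=(1-\gamma_m)m\log|D|.
\]

Now let the $\lambda_j$ be square roots of distinct primes, and put $n=2m-1$. For $S\subseteq\{j:|j|<m\}$, write $\lambda_S=\prod_{j\in S}\lambda_j$. These $2^n$ numbers are linearly independent over $\Q$. Let $\Lambda$ be their integer span. Define additive maps $M_j:\Lambda\to\Lambda$ by
\[
M_j\lambda_S=\begin{cases}\lambda_j\lambda_S,&j\notin S,\\-\lambda_j\lambda_S,&j\in S.\end{cases}
\]
Then
\begin{equation}\label{eq:raise}
(M_j+\lambda_j)\lambda_S=\begin{cases}2\lambda_{S\cup\{j\}},&j\notin S,\\0,&j\in S,\end{cases}
\qquad
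(M_j-\lambda_j)\lambda_S=\begin{cases}0,&j\notin S,\\-2\lambda_j^2\lambda_{S\setminus\{j\}},&j\in S.\end{cases}
\end{equation}
For $y\in\Lambda^m$, define $x(y)\in\Lambda^m$ by $x(y)_i=\sum_{k=1}^mM_{i-k}y_k$.

Fix a choice of signs $c_j=\pm\lambda_j$, and let $F=\{j:c_j=-\lambda_j\}$. Let $\Lambda_d$ be the span of those $\lambda_S$ for which the symmetric difference $S\mathbin{\triangle}F$ has $d$ elements. It has rank $\binom nd$. By~\eqref{eq:raise}, each operator $M_j+c_j$ maps $\Lambda_d$ into $\Lambda_{d+1}$. Consequently the additive map
\[
f_c(y)=x(y)+T(c)y
\]
sends $\Lambda_d^m$ into $\Lambda_{d+1}^m$ for every $d$. Its rank is at most
\[
\rho=m\sum_{d=0}^n\min\Bigl\{\binom nd,\binom n{d+1}\Bigr\}
=m\Bigl(2^n-\binom nm\Bigr)=(1-\gamma_m)\,m\,2^n.
\]

For a positive integer $L$, let $D$ consist of the sums $\sum_Su_S\lambda_S$ with integers $0\le u_S<L$. Then $|D|=L^{2^n}$. In the basis formed by the $\lambda_S$, the map $f_c$ has a fixed integer matrix. At most $\rho$ of its output coordinates determine all the others, and each takes $O_\lambda(L)$ values on $D^m$. Hence the set
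\[
A=\bigcup_cf_c(D^m)
\]
has size $O_\lambda(L^\rho)=O_\lambda(|D|^{(1-\gamma_m)m})$. It contains $x(y)+ry$ for every $y\in D^m$ and $r\in\mathcal T$.
\end{proof}

\section{Matrix and scalar exponents}\label{sec:compare}
We use Ruzsa's equivalence between entropy and counting~\cite[Section~2]{GR}: if $S\subset\Q$ is finite and
\[
|\pi_\infty(E)|\le\max_{c\in S}|\pi_c(E)|^\beta
\]
for every finite nonempty $E\subset\Z^2$, then $\alpha(S)\le\beta$. The next lemma is the compression argument of~\cite[Proposition~2.1]{GR}. We include the proof in the form that we need.

\begin{lemma}[Dense scalar examples]\label{lem:dense}
Let $S\subset\Q$ be finite and nonempty, and let $1<\beta<\alpha(S)$. For arbitrarily large $N$ there is $E\subseteq\{0,\dots,N-1\}^2$ such that
\[
|\pi_\infty(E)|\ge N/3,\qquad|\pi_c(E)|=O_S(N^{1/\beta})\quad(c\in S).
\]
\end{lemma}
\begin{proof}
By the equivalence, some finite $E_0\subset\Z^2$ satisfies $|\pi_\infty(E_0)|>\max_{c\in S}|\pi_c(E_0)|^\beta$. After discarding points, we may assume that $\pi_\infty$ is injective on $E_0$. Take a Cartesian power of $E_0$, and embed it in $\Z^2$ by using the factors as digits in a large base. This gives a set $E_1$ of arbitrarily large size $N$, on which $\pi_\infty$ is injective, with $|\pi_c(E_1)|\le N^{1/\beta}$ for $c\in S$.

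For $\theta$ uniform in $[0,1]$, put $\phi(x)=\lfloor N\{\theta x\}\rfloor$. Two distinct integers have the same image with probability at most $2/N$. So for some $\theta$, at most $3N$ ordered pairs of elements of $\pi_\infty(E_1)$ have equal images, counting the diagonal. By Cauchy--Schwarz, $\phi$ takes at least $N/3$ values on $\pi_\infty(E_1)$.

Let $E=\{(\phi(x),\phi(y)):(x,y)\in E_1\}$. If $c=g/h$ with $g,h\in\Z$, then
\[
h\phi(x)+g\phi(y)-\phi(hx+gy)
\]
has the form $uN+v$ with integers $u,v=O_{g,h}(1)$. It takes boundedly many values, so $|\pi_c(E)|=O_S(|\pi_c(E_1)|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
\emph{The upper bounds.} Let $S\subset\Q$ be finite with $|S|\ge2$, and put $\tau=1-1/\alpha(S)$. Choose every diagonal according to the measure in Lemma~\ref{lem:weights}. For
\[
R=\{T(c)P^l:c\in S^{2m-1},\ 0\le l<m\},
\]
inequality~\eqref{eq:cyclic} and Lemma~\ref{lem:loss} give
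\begin{equation}\label{eq:transfer}
1-\frac1{\alpha(R)}\le\frac{L_m(\tau)}m\le\gamma_m\sqrt{\alpha(S)-1}.
\end{equation}
Taking the infimum over $S$ proves the right-hand inequality in~\eqref{eq:compare}.

Katz and Tao~\cite{KT2} proved that $\alpha_1$ is at most the largest root $1.67513\ldots$ of $t^3-4t+2$. We may therefore choose $S$ with $\tau\le0.4031$. The function $\tau(1-\tau+\tau^2)$ is increasing, so $L_2(\tau)/2\le0.3062$. This gives $\alpha_2<1.442$.

\emph{The lower bound.} We may assume that $m\ge2$ and $\alpha_1>1$. Fix $1<\beta<\alpha_1$ and a finite nonempty $R\subset M_m(\Q)$. For $r\in R$ and an integer $t$, write
\[
r+tI=\begin{pmatrix}p&u\\v&Q\end{pmatrix},
\]
where $Q$ has size $(m-1)\times(m-1)$. Choose $t$ so that $Q$ is invertible for every $r\in R$. Let $S$ be the set of Schur complements $c(r)=p-uQ^{-1}v$. Since $\alpha(S)\ge\alpha_1>\beta$, Lemma~\ref{lem:dense} supplies sets $E$ for this $S$.

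Choose one point of $E$ above each element of $\pi_\infty(E)$, and let $(\xi,\zeta)$ be uniform on the chosen points. Independently, let $Y'$ be uniform on $\{0,\dots,N-1\}^{m-1}$. Define
\[
Y=\begin{pmatrix}\zeta\\Y'\end{pmatrix},\qquad X=\begin{pmatrix}\xi\\0\end{pmatrix}+tY.
\]
Then $\HH(Y)\ge m\log N-\log3$, and
\[
X+rY=\begin{pmatrix}\xi+p\zeta+uY'\\v\zeta+QY'\end{pmatrix}.
\]
The lower block takes $O_R(N^{m-1})$ values. Subtracting $uQ^{-1}$ times the lower block from the first coordinate leaves $\xi+c(r)\zeta$, which takes $O_R(N^{1/\beta})$ values. Thus
\[
\HH(X+rY)\le(m-1+1/\beta)\log N+O_R(1).
\]
Letting $N\to\infty$ gives $1-1/\alpha(R)\ge(1-1/\beta)/m$. Now let $\beta\to\alpha_1$ and take the infimum over $R$.

\emph{The equivalence.} The right-hand inequality in~\eqref{eq:compare} shows that (1) implies (2), and (2) clearly implies (3). The left-hand inequality gives $m(\alpha_m-1)\ge1-1/\alpha_1$, so (3) implies (1).
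\end{proof}

Every improvement of the three-slope constant passes to matrices through~\eqref{eq:transfer}. The bound $C_{3b}<1.82635$ of~\cite[Theorem~1]{Far} gives the following.

\begin{corollary}\label{cor:three}
If $R$ is the set of all $m\times m$ matrices with entries in $\{0,1,2\}$, then
\[
\alpha(R)\le(1-0.9091\,\gamma_m)^{-1}.
\]
\end{corollary}

\section{Scalar slopes of polynomial size}\label{sec:digits}
Multiplication by $\sum_ic_iB^i$ acts on base-$B$ digits much like a triangular Toeplitz matrix. Working with residues avoids any error from carries.

\begin{proposition}\label{prop:digits}
Let $B\ge2$ and $\kappa\ge1$ be integers, and let $r$ be uniform on
\[
R(B,\kappa)=\Bigl\{\sum_{i=0}^{\kappa-1}c_iB^i:c_i\in\{0,1\}\Bigr\}.
\]
For all $\Z^n$-valued $X,Y$,
\[
\E\,\HH(X+rY)\ge2^{-\kappa}\sum_{b=0}^\kappa\binom\kappa b\HH(Y\bmod B^b).
\]
\end{proposition}
\begin{proof}
For $0\le b\le a\le\kappa$, put
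\[
U_r(a,b)=\bigl((X+rY)\bmod B^a,\ Y\bmod B^b\bigr),\qquad\Psi(a,b)=\E\,\HH(U_r(a,b)).
\]
Suppose that $a>b$, and let $r'$ be obtained from $r$ by changing the digit $c_e$, where $e=a-b-1$. Then $(X+r'Y)-(X+rY)=\pm B^eY$. Modulo $B^{a-1}$, this difference is determined by $Y\bmod B^b$. Modulo $B^a$, it determines $Y\bmod B^{b+1}$.

It follows that each of $U_r(a,b)$ and $U_{r'}(a,b)$ determines $U_r(a-1,b)$, and that together they determine $U_r(a,b+1)$. Since $r'$ is also uniform, averaging~\eqref{eq:sub} gives
\[
2\Psi(a,b)\ge\Psi(a-1,b)+\Psi(a,b+1).
\]
Each application lowers $a-b$ by one. Iterating $\kappa$ times from $(\kappa,0)$, we obtain
\[
\E\,\HH(X+rY)\ge\Psi(\kappa,0)\ge2^{-\kappa}\sum_{b=0}^\kappa\binom\kappa b\Psi(b,b).
\]
Finally, $\Psi(b,b)\ge\HH(Y\bmod B^b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Put $\kappa=\lfloor(2+\eta)m\rfloor$. By the law of large numbers, we can fix $m$, depending only on $\eps$ and $\eta$, so that
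\[
2^{-\kappa}\sum_{b\ge m}\binom\kappa b\ge\frac1{1+\eps}.
\]
Let $k=2^\kappa$, $B=\lceil N^{1/m}\rceil$ and $R=R(B,\kappa)$. Then $2\le B\le2N^{1/m}$, so $R$ consists of $k$ nonnegative integers less than $B^\kappa\le kN^{2+\eta}$. For $b\ge m$ we have $B^b\ge N$, so $Y\bmod B^b$ determines $Y$. Proposition~\ref{prop:digits} now gives $\E\,\HH(X+rY)\ge\HH(Y)/(1+\eps)$.
\end{proof}

With larger slopes the problem is easier, and Proposition~\ref{prop:digits} solves it exactly. Taking $B=N$ gives the exponent $k/(k-1)$ with $k=2^\kappa$ slopes less than $N^\kappa$. No set of $k$ integer slopes $r_1,\dots,r_k$ does better in every dimension: take $Y$ uniform on $\{0,\dots,N-1\}^k$ and $X_i=-r_iY_i$. The point of Theorem~\ref{thm:scalar} is that the power of $N$ need not grow as $\eps\to0$.

\section{Consequences for projections and progressions}\label{sec:consequences}
\begin{corollary}[Projection inequality]\label{cor:projection}
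For every abelian group $G$ and every finite nonempty $E\subseteq G^m\times G^m$,
\[
|\pi_\infty(E)|\le\max_{r\in\Rm}|\pi_r(E)|^{C_m}.
\]
In particular, a finite set $A\subseteq G^m$ contains a translate of $\{ry:r\in\Rm\}$ for at most $|A|^{C_m}$ values of $y$.
\end{corollary}
\begin{proof}
Let $(X,Y)$ be uniform on a subset of $E$ that $\pi_\infty$ maps bijectively onto $\pi_\infty(E)$. Then $\HH(Y)=\log|\pi_\infty(E)|$ and $\HH(X+rY)\le\log|\pi_r(E)|$, so Theorem~\ref{thm:main} gives the first claim. For the second, let $E$ be the set of pairs $(x,y)$ with $x+ry\in A$ for all $r\in\Rm$, keeping one $x$ for each $y$.
\end{proof}

The number of slopes and the exponent are independent of $G$. The same finite family therefore works at every scale and in every Euclidean dimension.

\begin{corollary}[Box dimension]
For every $n$ and every bounded nonempty $E\subset(\R^n)^m\times(\R^n)^m$,
\[
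\overline{\dim}_{\mathrm B}\,\pi_\infty(E)\le C_m\max_{r\in\Rm}\overline{\dim}_{\mathrm B}\,\pi_r(E).
\]
\end{corollary}
\begin{proof}
Round the points of $E$ to the grid of mesh $\delta$. Each projection of the rounded set has size comparable to the $\delta$-covering number of the same projection of $E$, with constants depending only on $m$ and $n$. Apply Corollary~\ref{cor:projection} with $G=\delta\Z^n$ and let $\delta\to0$.
\end{proof}

\begin{corollary}[Sparse subsets of progressions]
Let $\eps,\eta,N$ and $R$ be as in Theorem~\ref{thm:scalar}. If $A\subset\Z$ contains a translate of $\{rd:r\in R\}$ for each integer $0\le d<N$, then $|A|\ge N^{1/(1+\eps)}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:scalar} with $Y$ uniform on $\{0,\dots,N-1\}$ and $X$ the translation corresponding to $Y$.
\end{proof}

\section{What remains open}
Lemma~\ref{lem:exchange} changes a slope in a way that affects only one new coordinate at a time. Its early steps use pairs of distinct slopes whose difference is singular, and no such pairs exist in a field. This is why the argument does not reach $\alpha_1$.

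By Theorem~\ref{thm:compare}, the scalar conjecture amounts to replacing the error $O(m^{-1/2})$ by $o(1/m)$. Theorem~\ref{thm:sharp} shows that no improvement can hold for all Toeplitz families with two values on each diagonal. Further progress must therefore use more slopes, or the arithmetic of their entries. A natural next question is whether $\alpha_m=1+O(1/m)$.

\end{document}
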